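\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sf}{\mathbb S}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\AVR}{\mathrm{AVR}(g)}
\newcommand{\HH}{\mathrm H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pa}{\partial}

\title[The Willmore-type inequality and its rigidity]{A short proof of the Willmore-type inequality and its rigidity in manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp Willmore-type inequality of Agostiniani, Fogagnolo and Mazzieri, including the characterization of equality by truncated cones. As in Wang's proof, the inequality comes from the Heintze--Karcher tube estimate. We state it in a form that allows unbounded domains, and show that this form implies its own rigidity statement. The splitting theorem, the Ichida--Kasue theorem, the Codazzi equation and the structure theory of the cut locus are not needed.
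\end{abstract}

\maketitle

\section{Introduction and main results}

By results of Willmore \cite{Wil} for $n=3$ and of Chen \cite{Chen} in general, balls minimize the energy
\[
\W(\Omega)=\int_{\pa\Omega}\left|\frac{\HH}{n-1}\right|^{n-1}\!\dd\sigma
\]
among the bounded smooth domains of $\R^n$. Here $\HH$ is the mean curvature of $\pa\Omega$. Agostiniani, Fogagnolo and Mazzieri \cite{AFM} found the corresponding statement for manifolds with $\ric\ge0$. The Euclidean minimum $|\Sf^{n-1}|$ has to be multiplied by the asymptotic volume ratio
\[
\AVR=\lim_{R\to\infty}\frac{n\,|B(p,R)|}{|\Sf^{n-1}|\,R^n}.
\]

\medskip
\noindent{\em In what follows, $(M,g)$ is a complete, connected, noncompact manifold of dimension $n\ge3$ with $\ric\ge0$. A domain is a nonempty open set whose boundary is a compact smooth hypersurface, with the set lying locally on one side of it. Domains may be disconnected or unbounded.}
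\medskip

\begin{theorem}[Willmore-type inequality, \cite{AFM}]\label{main}
Assume that $\AVR>0$. Then every bounded domain $\Omega\subset M$ satisfies
\begin{equation}\label{will}
\W(\Omega)\ge\AVR\,|\Sf^{n-1}|.
\end{equation}
Equality occurs exactly when $(M\setminus\Omega,g)$ is isometric to the truncated cone
\begin{equation}\label{cone}
\Big([r_0,\infty)\times\pa\Omega,\ \mathrm dr^2+(r/r_0)^2g_{\pa\Omega}\Big),
\qquad
r_0=\bigg(\frac{|\pa\Omega|}{\AVR\,|\Sf^{n-1}|}\bigg)^{\frac1{n-1}}.
\end{equation}
In that case $\pa\Omega$ is connected and totally umbilic, and its mean curvature is constant.
\end{theorem}

The proof in \cite{AFM} rests on monotonicity formulas for the capacitary potential of $\Omega$. The simplest earlier proof of the whole theorem that we know is due to Wang \cite{Wang}. He obtains \eqref{will} by estimating the volume of large tubes around $\Omega$, in the manner of Heintze and Karcher \cite{HK}. See also Brendle's account \cite[Section 6]{Bre}, and \cite{JK,PY} for higher codimension. The harder part of Wang's argument is the case of equality. It takes a second, finer volume estimate, the Codazzi equation, the Cheeger--Gromoll theorem \cite{CG}, and the theorem of Ichida \cite{Ich} and Kasue \cite{Kas} on mean-convex boundaries.

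Our observation is that all four can be dropped once the tube estimate is recorded in the right form. For a measurable set $E\subset M$, put
\[
\Theta(E)=\limsup_{R\to\infty}\frac{n\,|E\cap B(p,R)|}{R^n}.
\]
This quantity is independent of $p$ and subadditive in $E$, and $\Theta(M)=\AVR|\Sf^{n-1}|$. We write
\[
m=n-1,\qquad h=\HH/m,\qquad h_+=\max\{h,0\}.
\]
The mean curvature of the boundary of a domain $D$ refers to the outer unit normal $\nu$, and is positive for Euclidean balls. Finally, let
\[
\pa_*D=\big\{x\in\pa D:\ d\big(\exp_x(t\nu),D\big)=t\ \text{ for all }t\ge0\big\}.
\]
This is the closed set of boundary points whose normal geodesic minimizes forever.

\begin{theorem}[Growth estimate]\label{growth}
Every domain $D\subset M$, bounded or not, satisfies
\begin{equation}\label{est}
\Theta(M\setminus D)\le\int_{\pa_*D}h_+^m\dd\sigma .
\end{equation}
\end{theorem}

For bounded $D$ this gives \eqref{will}. We claim no novelty for the method of proof, which is that of \cite{HK,Wang,Bre}. The simplification lies in the way \eqref{est} is used. If $\Omega$ attains equality in \eqref{will}, we apply the estimate to three other kinds of domains.
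\begin{enumerate}
\item[(i)] Applied to the components of $M\setminus\overline\Omega$, it shows that there is only one.
\item[(ii)] Applied to small deformations of $\Omega$, it shows that $\Omega$ is critical for $\W$. The Euler--Lagrange equation makes $h^{m-1}$ superharmonic on $\pa\Omega$, so $h$ is locally constant.
\item[(iii)] Applied to the outer parallel domains of $\Omega$, it shows that their boundaries are umbilic. This yields the cone.
\end{enumerate}
Step (ii) has a precedent for surfaces. Lamm, Metzger and Schulze \cite{LMS} and Lamm and Metzger \cite[Appendix A]{LM} use the Euler--Lagrange equation to obtain rigidity for surfaces of Willmore type with positive mean curvature.

Section \ref{sec:normal} collects the local facts we need. Theorem \ref{growth} and inequality \eqref{will} are proved in Section \ref{sec:ineq}, and the equality case is settled in Section \ref{sec:rig}. An Appendix compares the argument with Wang's.

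\section{Normal geodesics in exterior domains}\label{sec:normal}

\subsection{Variation formulas}
Consider a smooth family of immersed hypersurfaces, depending on a parameter $s$, with induced metric $g_s$, unit normal $\nu$ and second fundamental form $\II$. At a time when the velocity is $\phi\nu$, one has
\begin{equation}\label{var}
\pa_sg_s=2\phi\,\II,\qquad
\pa_s(\mathrm d\sigma)=mh\phi\dd\sigma,\qquad
m\,\pa_sh=-\Delta\phi-(mh^2+q)\phi .
\end{equation}
Here $\Delta$ is the Laplacian of $g_s$ and
\[
q=|\II-h\,g_s|^2+\ric(\nu,\nu)\ge0 .
\]
See for instance \cite[Theorem 3.2]{HP}. Apart from \eqref{var}, our tools are the Hopf--Rinow theorem, the Gauss lemma and the area formula.

\subsection{Parallel hypersurfaces}
Fix a domain $D$ and let $\rho=d(\cdot,D)$. For $x\in\pa D$ and $t\ge0$, set
\[
F(x,t)=F_t(x)=\exp_x(t\nu),\qquad \tau(x)=\sup\{t\ge0:\ \rho(F_t(x))=t\}.
\]
Since $\rho$ is $1$-Lipschitz, $\rho(F_t(x))=t$ holds precisely for $t\le\tau(x)$. Thus the sets $\{\tau\ge t\}$ are closed, and $\pa_*D=\{\tau=\infty\}$.

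Define the continuous function $j(x,t)\ge0$ by letting $j^m$ be the Jacobian of $F_t$ at $x$. By the Gauss lemma, $\pa_tF$ is a unit vector orthogonal to the image of $\mathrm dF_t$. Hence $j^m$ is also the Jacobian of $F$. Where $j>0$, the map $F_t$ is an immersion, and we denote by $g_t,h_t,q_t$ the associated quantities. Primes denote derivatives in $t$.

\begin{lemma}[Concavity]\label{conc}
For $0\le t<\tau(x)$ we have $j>0$ and
\begin{equation}\label{ode}
j'=h_t\,j,\qquad j''=-\frac{q_t}{m}\,j\le0 .
\end{equation}
In particular, $j'\le h(x)$ and $j\le1+t\,h(x)$ on this interval.
\end{lemma}

\begin{proof}
As long as $j>0$, formulas \eqref{var} with $\phi=1$ give $j'=h_tj$ and $h_t'=-h_t^2-q_t/m$. These imply \eqref{ode}. Also, $j=1$ and $j'=h(x)$ at $t=0$.

Positivity of $j$ is the classical absence of focal points along a minimizing geodesic, and can be seen as follows. Suppose that $T<\tau(x)$ is the first zero of $j(x,\cdot)$, and fix a small $\varepsilon\in(0,\tau(x)-T)$. For $t<T$, the image of $F_t$ lies in $\{\rho\le t\}$. It therefore avoids the open ball of radius $\varepsilon$ about $F_{t+\varepsilon}(x)$, and touches it at $F_t(x)$. These small balls have smooth boundaries with uniformly bounded curvature. Hence $h_t(x)\ge-C$, and so $j\ge e^{-Ct}$ on $[0,T)$, a contradiction.
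\end{proof}

\section{Proof of the Willmore-type inequality}\label{sec:ineq}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $y\notin D$. A shortest segment from $\overline D$ to $y$ leaves $\pa D$ in the direction $\nu$. So $y=F(x,t)$ for some $x\in\pa D$, with $t=\rho(y)\le\tau(x)$. Taking $p\in D$, we obtain from the area formula and Lemma \ref{conc} that
\[
\frac{n\,|B(p,R)\setminus D|}{R^n}
\le\int_{\pa D}\bigg[\frac n{R^n}\int_0^{\min\{R,\tau(x)\}}\big(1+t\,h_+(x)\big)^m\dd t\bigg]\dd\sigma(x).
\]
The bracket is uniformly bounded for $R\ge1$. As $R\to\infty$, it tends to $h_+(x)^m$ if $\tau(x)=\infty$, and to $0$ otherwise. Dominated convergence gives \eqref{est}.
\end{proof}

Removing a bounded set does not change $\Theta$. For a bounded domain $\Omega$ we therefore have
\begin{equation}\label{chain}
\AVR\,|\Sf^{n-1}|=\Theta(M)\le\int_{\pa_*\Omega}h_+^m\dd\sigma\le\W(\Omega),
\end{equation}
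which proves \eqref{will}.

\section{Proof of the rigidity statement}\label{sec:rig}

If $M\setminus\Omega$ is isometric to \eqref{cone}, then $h=1/r_0$, and $\W(\Omega)=|\pa\Omega|/r_0^m=\AVR|\Sf^{n-1}|$.

Conversely, assume from now on that $\W(\Omega)=\Theta(M)>0$. We write $\Sigma=\pa\Omega$ and use the notation of Section \ref{sec:normal} with $D=\Omega$. Equality holds throughout \eqref{chain}. The open subsets $\{h<0\}$ and $\{h>0\}\setminus\pa_*\Omega$ of $\Sigma$ thus have measure zero, so they are empty:
\begin{equation}\label{sign}
h\ge0\ \text{ on }\Sigma,\qquad \tau=\infty\ \text{ on }\{h>0\}.
\end{equation}

\begin{lemma}\label{conn}
The set $M\setminus\Omega$ is connected.
\end{lemma}

\begin{proof}
Suppose that $D_1$ and $D_2$ are the interiors of two different components. Each is a domain with outer normal $-\nu$, so its boundary has nonpositive mean curvature. Theorem \ref{growth} gives $\Theta(M\setminus D_1)=\Theta(M\setminus D_2)=0$. But these two complements cover $M$, and $\Theta(M)>0$.
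\end{proof}

\begin{lemma}\label{cmc}
The function $h$ is locally constant on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\phi\in C^\infty(\Sigma)$. For small $|s|$, the hypersurface $\{\exp_x(s\phi\nu):x\in\Sigma\}$ is the boundary of a bounded domain $\Omega^s$, with $\Omega^0=\Omega$. By \eqref{will}, the energy $\W(\Omega^s)$ is minimal at $s=0$. It is differentiable in $s$ because $m\ge2$. From \eqref{var} and $h\ge0$ we get
\[
0=\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\W(\Omega^s)
=\int_\Sigma\big(mh^{m-1}\pa_sh+mh^{m+1}\phi\big)\dd\sigma
=-\int_\Sigma h^{m-1}(\Delta\phi+q\phi)\dd\sigma .
\]
Since $\phi$ is arbitrary, $\Delta(h^{m-1})=-q\,h^{m-1}\le0$. A superharmonic function on a closed manifold is locally constant, and $m-1\ge1$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
Since $\W(\Omega)>0$, there is a component $\Sigma_0$ of $\Sigma$ on which $h$ is a positive constant. By \eqref{sign}, $\tau=\infty$ on $\Sigma_0$. Consider
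\[
F:\Sigma_0\times[0,\infty)\longrightarrow M\setminus\Omega .
\]
This is a local diffeomorphism of manifolds with boundary because $j>0$, and it is proper because $\rho\circ F=t$. Its image is thus open and closed, so $F$ is onto by Lemma \ref{conn}. It is also injective. Indeed, two distinct normal geodesics could only meet at a common time $t>0$, and switching there from one to the other would produce a shortest path from $\overline\Omega$ with a corner. Hence $F$ is a diffeomorphism, $\Sigma=\Sigma_0$, and $F^*g=\mathrm dt^2+g_t$.

For $t>0$, the set $\{\rho<t\}$ is now a bounded domain with boundary $F_t(\Sigma)$. Applying \eqref{chain} to it and using Lemma \ref{conc}, we find
\begin{equation}\label{par}
\Theta(M)\le\int_\Sigma (h_t)_+^m\,j^m\dd\sigma=\int_\Sigma (j')_+^m\dd\sigma\le\int_\Sigma h^m\dd\sigma=\Theta(M).
\end{equation}
Since $j'\le h$ and $h>0$, it follows that $j'=h$ everywhere. So $j=1+ht$, and $q_t=0$ by \eqref{ode}. In particular every $F_t(\Sigma)$, $t\ge0$, is totally umbilic. The first formula in \eqref{var} becomes $g_t'=2h_tg_t=2(j'/j)\,g_t$, whence
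\[
g_t=(1+ht)^2g_{\pa\Omega}.
\]
With $r_0=1/h$ and $r=r_0+t$, this reads $F^*g=\mathrm dr^2+(r/r_0)^2g_{\pa\Omega}$. Finally, the identity $|\Sigma|/r_0^m=\W(\Omega)=\AVR|\Sf^{n-1}|$ gives the value of $r_0$ stated in \eqref{cone}.
\end{proof}

\begin{remark}
The assumption $n\ge3$ enters only in Lemma \ref{cmc}. It is needed there, since every smooth closed convex curve in the plane has total curvature $2\pi$.
\end{remark}

\section*{Appendix: comparison with the proof by Wang}

Lemma \ref{conc}, its integration over a tube, and the final integration of $g_t$ are common to our proof and to \cite{Wang}. Property \eqref{sign} is also noted there. The proofs differ in four places.

\begin{enumerate}
\item \emph{Connectedness.} Wang uses the splitting theorem to see that $M$ has one end, and the Ichida--Kasue theorem to exclude further components of $\pa\Omega$. Here Lemma \ref{conn} replaces both. This is the reason for allowing unbounded domains in Theorem \ref{growth}.

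\item \emph{The Jacobian in the equality case.} Wang repeats the volume estimate while tracking the ratio between the Jacobian and its model. He splits the tube at an intermediate radius and takes two successive limits. Here this is the single line \eqref{par}.

\item \emph{Constancy of the mean curvature.} Wang first proves umbilicity and $\ric(\nu,\cdot)=0$, and then traces the Codazzi equation. Lemma \ref{cmc} uses only \eqref{var}, whose case $\phi=1$ already underlies the inequality.

\item \emph{The cut locus.} Wang starts from the facts that $\tau$ is continuous, that the cut locus is closed and null, and that the normal exponential map parametrizes its complement. An upper bound on volume requires only that the minimizing normal segments cover the exterior, which is also the approach of \cite{Bre}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AFM} V.~Agostiniani, M.~Fogagnolo and L.~Mazzieri, \emph{Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature}, Invent. Math. \textbf{222} (2020), 1033--1101.

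\bibitem{Bre} S.~Brendle, \emph{Geometric inequalities and the Alexandrov--Bakelman--Pucci technique}, arXiv:2603.12025.

\bibitem{CG} J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971), 119--128.

\bibitem{Chen} B.-Y.~Chen, \emph{On a theorem of Fenchel--Borsuk--Willmore--Chern--Lashof}, Math. Ann. \textbf{194} (1971), 19--26.

\bibitem{HK} E.~Heintze and H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 451--470.

\bibitem{HP} G.~Huisken and A.~Polden, \emph{Geometric evolution equations for hypersurfaces}, in: Calculus of Variations and Geometric Evolution Problems, Lecture Notes in Math. 1713, Springer, 1999, 45--84.

\bibitem{Ich} R.~Ichida, \emph{Riemannian manifolds with compact boundary}, Yokohama Math. J. \textbf{29} (1981), 169--177.

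\bibitem{JK} M.~Ji and K.-K.~Kwong, \emph{Fenchel--Willmore inequality for submanifolds in manifolds with non-negative $k$-Ricci curvature}, arXiv:2507.07655.

\bibitem{Kas} A.~Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan \textbf{35} (1983), 117--131.

\bibitem{LM} T.~Lamm and J.~Metzger, \emph{Minimizers of the Willmore functional with a small area constraint}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 497--518.

\bibitem{LMS} T.~Lamm, J.~Metzger and F.~Schulze, \emph{Foliations of asymptotically flat manifolds by surfaces of Willmore type}, Math. Ann. \textbf{350} (2011), 1--78.

\bibitem{PY} S.~Pan and C.~Yi, \emph{A comparison theorem with applications to sharp geometric inequalities for submanifolds}, arXiv:2605.06074.

\bibitem{Wang} X.~Wang, \emph{Remark on an inequality for closed hypersurfaces in complete manifolds with nonnegative Ricci curvature}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{32} (2023), 173--178; arXiv:2101.07660.

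\bibitem{Wil} T.~J.~Willmore, \emph{Mean curvature of immersed surfaces}, An. \c{S}ti. Univ. ``Al. I. Cuza'' Ia\c{s}i Sec\c{t}. I a Mat. \textbf{14} (1968), 99--103.

\end{thebibliography}

\end{document}
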